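# Nonwetting of ⁴He on weak substrates and bounds on the contact angle from the many-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the adsorption of ⁴He on weakly attractive substrates without using a density functional. The atoms are bosons with a hard core and a van der Waals attraction, and we assume that their droplets have a positive surface energy at $T=0$. We prove that every sufficiently weak substrate with a $z^{-3}$ tail, flat or rough, is exactly empty at $T=0$ up to saturation. At low $T>0$ the density next to it is at most of order $T+\rho$, where $\rho$ is the vapor density. For 3–9 potentials of any strength we derive an exact comparison law: raising both the well depth and the van der Waals coefficient by a factor $r$ raises the work of adhesion by at least $r$. This turns the contact angle on Cs into bounds for Rb and K. A related inequality shows that the wetting transition stays strongly first order however low the wetting temperature is. We do not obtain a numerical wetting temperature for Rb.

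## I. Introduction

Whether a liquid spreads on a solid is decided by the competition between its cohesion and its adhesion to the solid. When the two are comparable, a wetting transition can occur at a temperature $T_w$ [1]. Liquid ⁴He has so little cohesion that it spreads on nearly everything.

The heavy alkali metals are the exception. Cheng, Cole, Saam and Treiner predicted that they would stay dry at low temperature [2], and a transition was found on Cs near 2 K [3]. For Rb, both wetting down to $T=0$ [4] and nonwetting [5] have been reported.

Most of the theory rests on Density Functional (DF) methods. Ancilotto, Faccin and Toigo [6] built a non-local functional for finite temperatures. They obtained $T_w\approx2.1$ K for Cs, $T_w\approx1.4$ K for Rb, and wetting of K at all temperatures. They attributed their high value for Rb to roughness or to an error of a few percent in the adsorption potential, and suggested that the transition on Rb might be quasi-continuous. Later calculations at $T=0$ found Rb wetted with one functional [7] and nonwetted with a slightly different one [8]. Quantum Monte Carlo results are also available [9], and the subject is reviewed in Ref. [10].

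A phenomenological functional has no controlled error, and a simulation treats a limited number of atoms. Dryness, however, is a statement about adsorbed clusters of every size and shape. Rigorous results on wetting exist for lattice models [11]. To our knowledge, the dry phase has not been derived from the Hamiltonian of a continuum quantum liquid.

We give such a derivation here, for weak substrates, at zero and at low positive temperature. It combines two estimates on all length scales. Dense matter near the wall is costly, because it could lower its free energy by joining its own mirror image. This is a microscopic form of Dupré's cohesion argument. Dilute matter is costly because it breaks into small droplets. The technical tools are standard: localization in Fock space [12] and entropy inequalities [13].

We then compare substrates of arbitrary strength. The concavity of the free energy in the wall potential, which we use for this, is classical (see Ref. [11] for its use in wetting). The new element is the comparison law that follows from it.

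## II. Method

We use units in which $\hbar^2/2M$, $k_B$ and the hard-core diameter equal 1. The atoms are bosons with Hamiltonian

$$H=-\sum_i\nabla_i^2+\sum_{i<j}v(r_{ij}),\tag{1}$$

where, for some $B,b>0$ and $r_0\ge1$,

$$v=\infty\ \ (r<1),\qquad |v|\le Br^{-6}\ \ (r\ge1),\qquad v\le-br^{-6}\ \ (r\ge r_0).\tag{2}$$

The usual He–He potentials have this form once a hard core is placed deep inside their repulsive wall.

Let $\mu_0$ be the bulk ground-state energy per atom. Our one further hypothesis is that there is a $\kappa>0$ such that, in free space and for all $N$,

$$K\equiv H-\mu_0N\ \ge\ \kappa N^{2/3}.\tag{3}$$

This says that droplets have a positive surface energy, as simulations of ⁴He droplets show [14]. Taking $N=1$ gives $\mu_0<0$. We assume nothing about phase coexistence or interfaces at $T>0$.

The fluid occupies the cube $\Lambda=[0,L]^3$, with hard walls and $L$ large. The substrate lies at the face $z=0$, and its potential obeys

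$$V(\mathbf x)\ge-\lambda(1+z)^{-3},\qquad V(\mathbf x)\le0\ \text{ for }z\ge z_1.\tag{4}$$

It may depend on the lateral coordinates and may be infinite in places below $z_1$, so roughness is allowed.

For a density matrix $\Gamma$ of finite energy, with entropy $S(\Gamma)$, let

$$f(\Gamma)=\langle H-\mu N\rangle_\Gamma-TS(\Gamma).\tag{5}$$

The minimum of $f$ in a box is the grand potential $\Omega$. The minimum of $f+\langle\sum_iV(\mathbf x_i)\rangle$ in $\Lambda$ is $\Omega_V$. The bulk pressure $p$ is the thermodynamic limit of $-\Omega$ per unit volume [15], and the bulk density $\rho$ is its right derivative in $\mu$.

The letters $C,c,A_k$ denote positive constants that depend only on $v$ and $\kappa$. In Eq. (12) and its consequences, $C$ may also depend on $z_1$.

**Three elementary bounds.** Because of the hard core, a ball of radius $r\ge1$ holds at most $Cr^3$ atoms. Hence, for every atom $i$,

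$$\sum_{j\ne i}(1+r_{ij})\,|v(r_{ij})|\le C.\tag{6}$$

Next, fill space with copies of a box, separated by gaps $r_0$ and each in its equilibrium state. Different copies attract each other, so a box of sides $L_1,L_2,L_3$ satisfies

$$\Omega\ge-p\,(L_1+r_0)(L_2+r_0)(L_3+r_0).\tag{7}$$

Every state in $\Lambda$ therefore has a non-negative excess free energy,

$$\mathcal F(\Gamma)\equiv f(\Gamma)+p(L+r_0)^3\ge0.\tag{8}$$

Finally, assume (3), let $T\le1$, and consider a box with sides at most $3\ell$, where $\ell\ge1$. Write $H_0$ for the kinetic energy. We have $K\ge0$, $K\ge H_0-CN$ and $N\le C\ell^3$, so
$$K\ge TK\ge T(H_0+N-C\ell^3).$$
For the ideal Bose gas in this box, $\ln\mathrm{Tr}\,e^{-(H_0+N)/2}\le C\ell^3$. The Gibbs variational principle then gives

$$\tfrac12\langle K\rangle_\Gamma-TS(\Gamma)\ge-CT\ell^3.\tag{9}$$

In particular, $p\le CT$ for $\mu\le\mu_0$.

**Cutting a state into pieces.** Let $\chi_\alpha$ be Lipschitz functions with $\sum_\alpha\chi_\alpha^2=1$. The map $\psi\mapsto(\chi_\alpha\psi)_\alpha$ induces an isometry of Fock space into a tensor product of Fock spaces, one for each piece [12]. Let $\Gamma_\alpha$ be the marginals of the image of $\Gamma$.

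The density matrices of $\Gamma_\alpha$ are those of $\Gamma$ multiplied by $\chi_\alpha$ in each variable. The particle numbers $N_\alpha$ are distributed as if each atom were sent independently to piece $\alpha$ with probability $\chi_\alpha^2(\mathbf x_i)$. The IMS localization formula and subadditivity of the entropy give

$$\sum_\alpha f(\Gamma_\alpha)\le f(\Gamma)+\langle R\rangle_\Gamma,\tag{10}$$

$$R=\sum_{i,\alpha}|\nabla\chi_\alpha(\mathbf x_i)|^2+\sum_{i<j}|v(r_{ij})|\Big[1-\sum_\alpha\chi_\alpha^2(\mathbf x_i)\chi_\alpha^2(\mathbf x_j)\Big].\tag{11}$$

We cut along coordinate planes. Across each plane, neighboring $\chi_\alpha$ cross over as a cosine and a sine within a layer of unit thickness.

Atom $i$ then contributes to the first sum only if a plane passes within $1/2$ of it. A pair contributes to the second only if a plane passes within $r_{ij}+1/2$ of atom $i$. For planes of spacing $\ell$ with uniformly random offsets, the probability of this is at most $C(1+r_{ij})/\ell$. By Eq. (6), the average of $R$ is at most $C/\ell$ per atom.

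As a first application, cut the equilibrium state of a very large box into cubes of side $\ell=L-z_1-1$. Each piece lives in a cube of side $\ell+1$. Dividing Eq. (10) by the number of pieces and letting the box grow, we find that such a cube has $\Omega\le-p\ell^3+C\rho\ell^2$. This cube fits in the part of $\Lambda$ where $V\le0$, so

$$\Omega_V+p(L+r_0)^3\le C(\rho+p)L^2.\tag{12}$$

**Coarse-grained densities.** Let $\ell_0\ge\max(4,r_0)$. We fix it later, and until then no constant depends on it. The *scales* are the lengths $\ell=2^k\ell_0\le4L$, with $k\ge0$.

A *probe* $P=(\ell,\mathbf q)$ consists of a scale and a point $\mathbf q$ of the lattice $\ell\mathbb Z^2\times\{0\}$ within distance $\ell$ of the bottom face. There are at most $CL^2$ probes in all. Let $w_P(\mathbf x)$ equal 1 for $|\mathbf x-\mathbf q|\le4\ell$ and fall linearly to zero at $|\mathbf x-\mathbf q|=5\ell$. Define

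$$\phi_P=\ell^{-3}\sum_jw_P(\mathbf x_j).\tag{13}$$

A given point lies in the support of at most $C$ probes of each scale.

For atom $i$, let $\ell_i$ be the smallest scale exceeding $2z_i$. Let $P(i)$ be the nearest probe of that scale, whose center is within $\ell_i$ of the atom. Put $G=\sum_i\ell_i^{-3}$. Since $\ell_i\le\max(\ell_0,4z_i)$,

$$\ell_0^{-3}\sum_i(1+z_i)^{-3}\le G\le\sum_P\phi_P,\qquad \sum_{\ell>z_i/5}\ell^{-3}\le C\ell_i^{-3}.\tag{14}$$

By the hard core, the atoms assigned to any one probe contribute at most $C$ to $G$.

**The mirror image.** Let $\mathbf y^*$ be the reflection of $\mathbf y$ in the plane $z=-r_0/2$. If $\mathbf x,\mathbf y\in\Lambda$ both lie in the support of a probe of scale $\ell$, then $|\mathbf x-\mathbf y^*|\le11\ell$. Summing a geometric series over the scales, and using $|\mathbf x-\mathbf y^*|\ge r_0$, we get

$$\sum_P\ell_P^{-6}w_P(\mathbf x)w_P(\mathbf y)\le C|\mathbf x-\mathbf y^*|^{-6}\le-\frac Cb\,v(|\mathbf x-\mathbf y^*|).\tag{15}$$

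Take the product of $\Gamma$ and its reflection as a trial state in a box of sides $L$, $L$ and $2L+r_0$. The entropies add. By Eq. (15), the mean interaction between the two halves is at most $-c\sum_P\langle\phi_P\rangle_\Gamma^2$. Equation (7) for the doubled box now gives, for every state $\Gamma$,

$$\mathcal F(\Gamma)\ge c\sum_P\langle\phi_P\rangle_\Gamma^2.\tag{16}$$

**Dense regions.** The right side of Eq. (16) is quadratic in mean values, so it is too small when droplets are delocalized along the wall. We remedy this by measuring where the matter is before reflecting it.

Fix $\eta>0$, and let $N_d$ be the number of probes with $\phi_P\ge\eta$. Let $\omega(\phi)$ rise linearly from 0 at $\phi=\eta/2$ to $\pi/2$ at $\phi=\eta$, and be constant elsewhere. For each set $J$ of probes define

$$M_J=\prod_{P\in J}\sin\omega(\phi_P)\prod_{P\notin J}\cos\omega(\phi_P),\qquad p_J=\langle M_J^2\rangle_\Gamma,\qquad\Gamma_J=M_J\Gamma M_J/p_J .$$

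Then $\sum_JM_J^2=1$. The average of $f(\Gamma_J)$ exceeds $f(\Gamma)$ by at most two terms.

The first is kinetic. By the IMS formula it is the mean value of

$$\sum_P\omega'(\phi_P)^2\sum_i|\nabla_i\phi_P|^2\le C\eta^{-2}\sum_i\sum_{\ell>z_i/5}\ell^{-8}\le C\eta^{-2}\ell_0^{-5}G .$$

The second is entropic. The isometry $\Psi\mapsto\bigoplus_JM_J\Psi$ preserves entropy, and dropping off-diagonal blocks cannot lower it [13]. Hence

$$S(\Gamma)\le\sum_Jp_JS(\Gamma_J)-\sum_Jp_J\ln p_J .$$

The last term is at most $\ln2$ times the number of probes, so this cost is at most $CTL^2$.

In the state $\Gamma_J$ we have $\phi_P\ge\eta/2$ for every $P\in J$. Equation (16) thus gives $\mathcal F(\Gamma_J)\ge c\eta^2|J|$. Moreover,
$$\sum_Jp_J|J|=\Big\langle\sum_P\sin^2\omega(\phi_P)\Big\rangle\ge\langle N_d\rangle .$$
Averaging over $J$, we obtain

$$c\eta^2\langle N_d\rangle\le\mathcal F(\Gamma)+C\eta^{-2}\ell_0^{-5}\langle G\rangle+CTL^2.\tag{17}$$

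**Dilute regions.** From here on we assume (3), $T\le1$ and $\mu\le\mu_0$.

Fix a scale $\ell$. Cut along a horizontal plane at a height uniformly distributed in $[\ell,2\ell]$. Keep everything above it as one piece. Divide the part below into cells by vertical planes of spacing $\ell$ with random offsets. There are at most $CL^2/\ell^2$ cells, each of diameter less than $3\ell$.

Every nonzero term of $R$ involves an atom below $z=3\ell$. The average of $R$ is therefore at most $(C/\ell)N_{z<3\ell}$, where $N_{z<3\ell}$ counts those atoms. The upper piece has $f\ge-p(L+r_0)^3$ by Eq. (8). Each cell has

$$f(\Gamma_\alpha)\ge\tfrac12\kappa\langle N_\alpha^{2/3}\rangle-CT\ell^3$$

by Eqs. (3) and (9).

An atom with $\ell_i=\ell$ has $z_i<\ell/2$, so it is always sent to a cell, say $\alpha(i)$. All atoms of that cell lie within $4\ell$ of the center of $P(i)$. Hence $N_{\alpha(i)}\le\ell^3\phi_{P(i)}$, and

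$$\sum_{\rm cells}N_\alpha^{2/3}\ge\sum_{i:\,\ell_i=\ell}N_{\alpha(i)}^{-1/3}\ge\frac1\ell\sum_{i:\,\ell_i=\ell}\phi_{P(i)}^{-1/3}.$$

Equation (10), averaged over the cuts, becomes

$$\mathcal F(\Gamma)\ge\frac\kappa{2\ell}\Big\langle\sum_{i:\,\ell_i=\ell}\phi_{P(i)}^{-1/3}\Big\rangle-\frac C\ell\langle N_{z<3\ell}\rangle-CT\ell L^2.\tag{18}$$

Multiply by $\ell^{-2}$ and sum over the scales. Using $\mathcal F\ge0$, $\sum\ell^{-2}\le\sum\ell^{-1}\le1$ and Eq. (14), we find for some $A_1\ge1$

$$\mathcal F(\Gamma)\ge\Big\langle\sum_i\ell_i^{-3}\Big[\tfrac12\kappa\,\phi_{P(i)}^{-1/3}-A_1\Big]\Big\rangle-CTL^2.\tag{19}$$

Now choose $\eta=(\kappa/4A_1)^3$, which does not depend on $\ell_0$. The bracket is at least $A_1$ when $\phi_{P(i)}<\eta$, and at least $-A_1$ otherwise. Atoms of the second kind contribute at most $CN_d$ to $G$. Therefore

$$\langle G\rangle\le\mathcal F(\Gamma)+A_2\langle N_d\rangle+CTL^2.\tag{20}$$

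Inserting Eq. (17) gives

$$\langle G\rangle\le C\,[\mathcal F(\Gamma)+TL^2]+A_3\ell_0^{-5}\langle G\rangle .$$

We fix $\ell_0$ so that $A_3\ell_0^{-5}\le1/2$ and move the last term to the left. By Eq. (14), there is then a $\lambda_0>0$, depending only on $v$ and $\kappa$, such that every state in $\Lambda$ satisfies

$$\boxed{\ \mathcal F(\Gamma)\ge\lambda_0\Big\langle\sum_i(1+z_i)^{-3}\Big\rangle_\Gamma-CTL^2\ }\tag{21}$$

## III. Results and Discussion

We measure the amount of helium near the substrate by the weighted coverage of the equilibrium state $\Gamma_V$,

$$m=L^{-2}\Big\langle\sum_i(1+z_i)^{-3}\Big\rangle_{\Gamma_V}.\tag{22}$$

The ordinary coverage within a distance $d$ of the wall is at most $(1+d)^3m$.

**Theorem.** *Let $v$ and $V$ satisfy (2) and (4). The following bounds hold uniformly in large $L$.*

*(i) At every $T$ and $\mu$, and without hypothesis (3),*
$$m\le C\big(\lambda+\sqrt{\rho+p}\,\big).\tag{23}$$

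*(ii) If (3) holds, $\lambda<\lambda_0$, $T\le1$ and $\mu\le\mu_0$, then*
$$m\le\frac{C(\rho+T)}{\lambda_0-\lambda}.\tag{24}$$

*(iii) If (3) holds and $\lambda<\lambda_0$, then in the half-space $z>0$, for every $N$,*
$$H+\sum_iV(\mathbf x_i)-\mu_0N\ge\Big(1-\frac\lambda{\lambda_0}\Big)\kappa N^{2/3}.\tag{25}$$
*Hence at $T=0$ and $\mu\le\mu_0$ the equilibrium state contains no atoms.*

*Proof.* We have $f(\Gamma_V)=\Omega_V-\langle\sum_iV\rangle$, so Eqs. (4) and (12) give

$$\mathcal F(\Gamma_V)\le[\lambda m+C(\rho+p)]L^2 .$$

For (i), take $\ell_0=\max(4,r_0)$. Equations (14) and (16), with the Cauchy–Schwarz inequality over the at most $CL^2$ probes, give $\mathcal F(\Gamma_V)\ge cm^2L^2$. Solving the resulting quadratic inequality for $m$ gives Eq. (23).

For (ii), use Eq. (21) as the lower bound, together with $p\le CT$.

For (iii), set $T=0$ and $\mu=\mu_0$. Then $p=0$ and $\mathcal F=\langle K\rangle$. Equation (21) holds in every cube resting on the wall, so $K\ge\lambda_0\sum_i(1+z_i)^{-3}$ in the half-space. Thus $K+\sum_iV\ge(1-\lambda/\lambda_0)K$, and Eq. (3) completes the proof. ∎

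The saturation chemical potential of ⁴He lies below $\mu_0$ at $T>0$, so part (ii) covers the vapor up to saturation. At low temperature no liquid layer can then lie on a weak substrate. Part (iii) excludes films, puddles and clusters of every size and shape.

At $T=0$ the threshold is sharp. Let $V=gU(z)$, where $U$ satisfies (4) and is negative on some interval. The values $g\ge0$ for which $K+g\sum_iU\ge0$ for all $N$ form an interval $[0,g_c]$. Part (iii) gives $g_c>0$. Also $g_c<\infty$, because for large $g$ a single atom is bound by more than $|\mu_0|$.

For $g<g_c$, linear interpolation in $g$ gives Eq. (25) with the factor $1-g/g_c$, and the wall is empty. For $g>g_c$, some finite cluster has energy below $\mu N$ for a $\mu<\mu_0$. Copies of it placed side by side make $\Omega_V$ negative and of order $L^2$. Since $K\ge0$, $m$ is then bounded away from zero. We do not prove that this film is infinitely thick at saturation.

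We next turn to planar substrates of arbitrary strength. The contact angle is given by Young's equation,

$$\sigma_{lv}\cos\Theta=\sigma_{sv}-\sigma_{sl}.\tag{26}$$

Consider a box with periodic cross-section $\mathcal A$ that holds a fixed number of atoms. Let $F[V]$ be its Helmholtz free energy, and let $F[0]$ refer to bare hard walls. Define the work of adhesion

$$W[V]=(F[0]-F[V])/\mathcal A.\tag{27}$$

Since $F[V]$ is a minimum of functions that are affine and increasing in $V$, we have $F[V/r]\ge r^{-1}F[V]+(1-r^{-1})F[0]$ for $r\ge1$. Hence

$$V_2\le rV_1\ \text{ pointwise, with }r\ge1\quad\Longrightarrow\quad W[V_2]\ge rW[V_1].\tag{28}$$

This is exact at every temperature and system size, and requires neither (2) nor (3).

To express $W$ through $\Theta$ we use ordinary interfacial thermodynamics, as Ref. [6] does. Let the box contain a thick liquid slab in equilibrium with its vapor. Bare hard walls are covered by vapor [16], with tension $\sigma_0$. The surface part of $F[0]/\mathcal A$ is then $2\sigma_{lv}+2\sigma_0$, and that of $F[V]/\mathcal A$ is $\sigma_{sl}+\sigma_{lv}+\sigma_0$. Therefore

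$$W=\sigma_{lv}(1+\cos\Theta)+\Pi,\qquad\Pi=\sigma_0-\sigma_{sv}.\tag{29}$$

Here $\Pi$ is the spreading pressure of the adsorbed film. At $T=0$ it is non-negative, and it vanishes on an empty wall.

We apply Eq. (28) to the 3–9 potential with depth $D$ and van der Waals coefficient $C_3$. With $z_m=(2C_3/3D)^{1/3}$, it can be written in two ways:

$$V(z)=C_3\Big(\frac{z_m^6}{3z^9}-\frac1{z^3}\Big)=D\,u(z/z_m),\qquad u(x)=\tfrac12(x^{-9}-3x^{-3}).\tag{30}$$

For two such substrates, let

$$r=\min\Big(\frac{D^{(2)}}{D^{(1)}},\ \frac{C_3^{(2)}}{C_3^{(1)}}\Big),$$

and suppose that $r\ge1$. Denote the positions of their minima by $a_1$ and $a_2$.

If $a_2\le a_1$, then $r$ is the ratio of the $C_3$, and the first form in Eq. (30) gives $V_2\le rV_1$.

If $a_2>a_1$, then $r$ is the ratio of the depths. We translate substrate 2 so that the minima coincide, which does not change its contact angle. Since $u(x)$ increases as $x$ moves away from 1 in either direction,

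$$V_2(z+a_2-a_1)=rD^{(1)}u\Big(1+\frac{z-a_1}{a_2}\Big)\le rD^{(1)}u\Big(1+\frac{z-a_1}{a_1}\Big)=rV_1(z).$$

In both cases, with $\Pi_1$ and $\Pi_2$ referred to the same hard wall,

$$\boxed{\ \sigma_{lv}(1+\cos\Theta_2)+\Pi_2\ \ge\ r\,[\sigma_{lv}(1+\cos\Theta_1)+\Pi_1]\ }\tag{31}$$

No larger $r$ satisfies the pointwise condition, as a comparison of the depths and of the tails shows.

At $T=0$, an empty substrate 2 must therefore have $\cos^2(\Theta_2/2)\ge r\cos^2(\Theta_1/2)$. It cannot stay empty if

$$r>1/\cos^2(\Theta_1/2).\tag{32}$$

At $T>0$, substrate 2 is wetted whenever $r\cos^2(\Theta_1/2)>1+(\Pi_2-r\Pi_1)/2\sigma_{lv}$, where $\Pi_2$ is its thin-film value. When the thin films are dilute enough for this correction to be neglected, the wetting temperature of substrate 2 is no higher than the temperature at which $\Theta_1$ falls to $2\arccos r^{-1/2}$.

The measured low-temperature angles on Cs range from 25° [17] to 48° [18]. The corresponding thresholds in Eq. (32) are 1.049 and 1.198. The 3–9 parameters $(C_3,D)$ used in Ref. [2], in K Å³ and K, are $(673,4.41)$ for Cs, $(754,4.99)$ for Rb and $(812,6.26)$ for K. Only their ratios enter, and they give $r=1.12$ for Rb and $r=1.21$ for K.

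With these ratios, K cannot stay empty for either measured angle. Rb cannot stay empty if the Cs angle is below 38°. If the Cs angle is 48°, an empty Rb surface has $\Theta\le30°$. Thus a 25° angle on Cs, a dry Rb surface, and 3–9 potentials with these ratios cannot all be right, whatever method is used to treat the liquid.

This does not settle the case of Rb. The newer potentials [19] used in Ref. [6] are not of 3–9 form, and we have not checked the condition of Eq. (28) for them. Their Rb/Cs depth ratio is about 1.05 [10], which is right at the threshold for 25°.

We finally consider the character of the transition. Let $V=gU$ at fixed $T$, let wetting set in at $g_w$, and put $x=g/g_w<1$. Equation (28) gives

$$W(g)\le x\,[2\sigma_{lv}+\Pi(g_w)].$$

The function $\Pi(g)$ is convex, for the same reason as $W$. Hence $\Pi(g)\ge\Pi(g_w)-(1-x)e$, where $e=-\int\rho_{\rm thin}(z)V(z)\,dz$ is the attraction energy per unit area of the thin film at the transition. Substituting both bounds into Eq. (29) gives

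$$\sin^2\frac\Theta2\ \ge\ \Big(1-\frac g{g_w}\Big)\Big(1-\frac{e-\Pi(g_w)}{2\sigma_{lv}}\Big).\tag{33}$$

The energy $e$ is at most $D$ times the thin-film coverage. For Rb, $2\sigma_{lv}/D\approx0.07$ Å⁻², which is about one monolayer. The last factor in Eq. (33) is therefore close to 1 for a dilute thin film, and equals 1 on an empty wall.

On an empty wall, then, $\Theta\ge2\sqrt{1-g/g_w}$, and the slope $\partial\cos\Theta/\partial\ln g$ jumps by at least 2 at the transition. This bound does not weaken as $T_w\to0$. The small jump in $d\cos\Theta/dT$ noted for Rb in Ref. [6] reflects small surface entropies at low temperature. It does not bring the transition close to a continuous one.

## IV. Summary

We have derived the dry phase of a self-bound Bose liquid from its many-body Hamiltonian, assuming that its droplets have a positive surface energy at $T=0$. Every sufficiently weak van der Waals substrate, flat or rough, is exactly empty at $T=0$ up to saturation. At low positive temperature its weighted coverage is at most of order $T+\rho$. A weaker bound holds at all temperatures without the surface-energy hypothesis. We have not estimated $\lambda_0$ numerically, so the theorem establishes the existence of this regime but does not place real Cs inside it.

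For substrates of any strength, Eq. (31) bounds the wetting behavior of one 3–9 substrate in terms of another, with no approximation for the liquid. Equation (33) shows that the transition remains strongly first order when the wetting temperature is low. Whether ideal Rb is wetted at $T=0$ remains open.
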